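\documentclass[10pt,journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,bm,stmaryrd,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\conv}{conv}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\renewcommand{\P}{\mathcal P}
\newcommand{\Fv}{\mathsf F_{\mathrm v}}
\newcommand{\range}[1]{\llbracket#1\rrbracket}

\begin{document}
\title{A Short Proof of the Linear Description of the Ternary Single Parity-Check Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work, we revisit the codeword polytope of a single parity-check (SPC) code over a prime field $\F_p$. Rosnes and Helmling proved that, for $p=3$ and length $d\geq3$, an explicit system of $2\cdot3^{d-1}+4d$ linear constraints describes this polytope completely and irredundantly. We give a short, self-contained proof. The largest coefficient of a cost function singles out a non-codeword, and either one nonnegativity constraint is tight for all optimal codewords or they all lie within Hamming distance two of that word. This gives completeness, and three explicit kinds of points give irredundancy. Unlike the earlier proofs, the argument needs no rank computation and no prior knowledge of any facet. As supplements, we reprove without matrices that valid almost doubly-symmetric building block classes define facets, and we prove the description that Rosnes and Helmling conjectured for $p=5$.
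\end{abstract}

\section{Introduction}

Linear programming (LP) decoding, due to Feldman \emph{et al.} \cite{fel05} for binary codes and to Flanagan \emph{et al.} \cite{fla09} for nonbinary codes, replaces each parity check by the convex hull of an embedded single parity-check (SPC) code. A decoder without auxiliary variables needs a description of this polytope by linear inequalities. The binary description goes back to Jeroslow \cite{jer75}.

In the ternary case, Skachek \cite{ska10} described the cone at the all-zero codeword, using a decomposition algorithm whose correctness proof is sketched. Rosnes and Helmling \cite{ros17} constructed inequalities over every prime field from \emph{building block classes}. Their main theorem \cite[Thm.~3]{ros17} says that, over $\F_3$, these inequalities and the simplex constraints form a complete and irredundant description. Their proof first finds the dimension of the polytope and shows that the inequalities define facets, both by computing ranks of block matrices. It then classifies an arbitrary facet by the distances of its codewords from a vertex that it cuts off. The same polytope occurs in phylogenetics, where Dinu and Vodi\v{c}ka \cite[Thm.~2.2]{din20} gave the shortest proof known to us. They list the possible edges at one vertex, normalize a facet by symmetries, and determine which of the resulting linear equations can be linearly independent.

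In this work, we give a simpler proof (Theorem~\ref{thm:three}). The new step is to start from the \emph{largest} coefficient of a cost function. Changing one symbol of an optimal codeword then determines two coefficients in every position (Lemma~\ref{lem:center}). Over $\F_3$, only one coefficient per position remains, and its value is never needed.

Several ingredients are taken from earlier work. Proving completeness by finding an inequality that is tight for all optimal solutions is a standard method, known from Lov\'asz's proof for the matching polytope \cite{lov79}; see \cite{sch86} for a survey of polyhedral proof methods. Comparing a non-codeword with the codewords at distance one and two is done in \cite[App.~J]{ros17}, which builds on the binary proof in \cite{fel03}. The nonnegative form \eqref{eq:three} of the inequalities appears in \cite[Sec.~5]{din20}. That paper also uses the fact that a facet other than $x_{j,b}=0$ contains a codeword with symbol $b$ in position $j$. Finally, the normal form in Lemma~\ref{lem:center} and the additivity argument in Appendix~\ref{app:facets} have analogs in Gomory's theory of group polyhedra \cite{gom69}.

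Section~\ref{sec:basics} fixes notation and recalls the inequalities, and Section~\ref{sec:three} proves the ternary theorem. That proof uses nothing from the later sections. In Section~\ref{sec:facets}, we reprove the facet result \cite[Prop.~3]{ros17} for all odd primes. In Section~\ref{sec:five}, we apply Lemma~\ref{lem:center} to prove \cite[Conj.~2]{ros17} on quinary codes, for which we know of no earlier proof. Section~\ref{sec:conclusion} concludes.

\section{Notation and Background}\label{sec:basics}

\subsection{The Codeword Polytope}

Throughout, $p$ is an odd prime, $d\geq3$, and $\range d=\{1,\dotsc,d\}$. The representative of $a\in\F_p$ in $\{0,\dotsc,p-1\}$ is $[a]_\Z$, and $\bm e^i$ is the $i$-th unit vector of $\F_p^d$. The \emph{syndrome} of $\bm u\in\F_p^d$ is $s(\bm u)=\sum_iu_i$, and the SPC code is $\C=\{\bm c\in\F_p^d\colon s(\bm c)=0\}$.

A point $\bm x\in\R^{dp}$ consists of $d$ blocks $(x_{i,a})_{a\in\F_p}$. The \emph{constant-weight embedding} $\Fv(\bm c)$ of a word $\bm c$ is the point with $x_{i,a}=1$ if $a=c_i$ and $x_{i,a}=0$ otherwise. The polytope $\P=\conv(\Fv(\C))$ satisfies the \emph{simplex constraints} $\Delta_p^d$, namely
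\[
x_{i,a}\geq0\quad\text{and}\quad\sum_{b\in\F_p}x_{i,b}=1\qquad(i\in\range d,\ a\in\F_p).
\]
Let $\A$ be the affine space defined by the $d$ equations. The point $\bm z$ with all entries $1/p$ is the average of the embedded codewords, so $\bm z\in\P$.

We identify words with their embeddings. Thus a linear form $w(\bm x)=\sum_{i,a}w_i(a)x_{i,a}$ gives a word $\bm c$ the \emph{cost} $w(\bm c)=\sum_iw_i(c_i)$. A codeword of least cost is called \emph{optimal}.

\subsection{Inequalities From Building Blocks}

We recall the inequalities of \cite{ros17} and index them by non-codewords. A building block class is given by a vector $\bm m\in\{0,1\}^p$ with $m_0=0$. Put $t(a)=[a]_\Z+pm_a$, let $T=t(\F_p)$, and let $N=t(\sigma)$ be the largest element of $T$, so that $\sigma\neq0$. The set $\Phi(\Theta^{\bm m})$ consists of the inequalities
\begin{equation}\label{eq:original}
\sum_{i,a}\bigl(t(ha+k_i)-t(k_i)\bigr)x_{i,a}\leq(d-1)N-\sum_it(k_i)
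\end{equation}
for $h\in\F_p\setminus\{0\}$ and $\bm k\in\F_p^d$ with $\sum_ik_i=(d-1)\sigma$. For $h=1$, this is \cite[Constr.~1]{ros17} with canonical codeword $(\sigma-k_1,\dotsc,\sigma-k_{d-1},-k_d)$. The other values of $h$ give its rotations.

The class is \emph{symmetric} if $N-T=T$. Since $t(a)$ is congruent to $a$, this means $N-t(a)=t(\sigma-a)$. On $\A$, inequality \eqref{eq:original} then reads $\sum_{i,a}t(\sigma-k_i-ha)x_{i,a}\geq N$. The substitution $u_i=(\sigma-k_i)/h$ gives $s(\bm u)=\sigma/h$, so it maps the pairs $(h,\bm k)$ bijectively to the non-codewords $\bm u$. Hence, on $\A$, a symmetric class consists of the inequalities
\begin{equation}\label{eq:L}
L_{\bm u}(\bm x):=\sum_{i=1}^d\sum_{y\in\F_p}t(-\sigma y)\,x_{i,u_i+sy}\geq N,
\end{equation}
one for each $\bm u\notin\C$, where $s=s(\bm u)$. The average of $T$ is $N/2$, so $L_{\bm u}(\bm z)=dN/2>N$.

\subsection{Background on Polyhedra}

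Call a linear form $w$ \emph{normalized} if $\min_aw_i(a)=0$ for every $i$ and $\max_{i,a}w_i(a)=1$. A form that is not constant on $\A$ can be normalized, without changing its optimal codewords, by adding a constant to each $w_i$ and scaling.

\begin{lemma}\label{lem:criterion}
Consider a list of inequalities that are valid for $\P$ and strict at $\bm z$. Suppose that, for every normalized $w$, one of them is tight for all optimal codewords. Then $\P$ is the set of points of $\A$ that satisfy the list.
\end{lemma}
\begin{IEEEproof}
Suppose that $\bm x\in\A\setminus\P$ satisfies the list, and let $\bm x'$ be the last point of $\P$ on the segment from $\bm z$ to $\bm x$. All listed inequalities are strict at $\bm x'$. As a boundary point of $\P$ in $\A$, the point $\bm x'$ minimizes over $\P$ some linear form that is not constant on $\A$. It is therefore a convex combination of optimal codewords, so one listed inequality is tight at $\bm x'$, a contradiction.
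\end{IEEEproof}

\section{The Case $p=3$}\label{sec:three}

The key lemma holds for every $p$.

\begin{lemma}\label{lem:center}
Let $w$ be normalized. Then either some inequality $x_{j,b}\geq0$ is tight for all optimal codewords, or the optimal cost is $1$ and there is a word $\bm u$ with syndrome $s\neq0$ such that
\begin{equation}\label{eq:center}
w_i(u_i)=0\quad\text{and}\quad w_i(u_i-s)=1\qquad\text{for all }i\in\range d.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Choose $j$ and $b$ with $w_j(b)=1$. Unless the first alternative holds, some optimal codeword $\bm c$ has $c_j=b$. Replace this symbol by one of cost $0$, and call the resulting word $\bm u$. Then $s=s(\bm u)\neq0$, and the optimal cost is $w(\bm u)+1$. For every $i$, the word $\bm u-s\bm e^i$ is a codeword, so
\[
w_i(u_i-s)-w_i(u_i)\geq1.
\]
All coefficients lie in $[0,1]$, which forces \eqref{eq:center}. In particular $w(\bm u)=0$, so the optimal cost is $1$.
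\end{IEEEproof}

For $p=3$ and $\bm m=\bm0$, we have $t=(0,1,2)$, $\sigma=-1$, and $N=2$. Thus \eqref{eq:L} becomes
\begin{equation}\label{eq:three}
L_{\bm u}(\bm x)=\sum_{i=1}^d\bigl(x_{i,u_i+s}+2x_{i,u_i-s}\bigr)\geq2.
\end{equation}

\begin{theorem}[{\cite[Thm.~3]{ros17}}]\label{thm:three}
For $p=3$ and $d\geq3$, the $2\cdot3^{d-1}+4d$ constraints in $\Delta_3^d\cup\Phi(\Theta^{\bm0})$ describe $\P$ completely, and none of them can be omitted.
\end{theorem}
\begin{IEEEproof}
\emph{Validity.} A word $\bm c=\bm u+s\bm y$ is a codeword exactly when $\sum_iy_i=-1$. In that case $L_{\bm u}(\bm c)=\sum_i[y_i]_\Z$ lies in $\{2,5,8,\dotsc\}$. So \eqref{eq:three} is valid, and it is tight for every codeword within Hamming distance two of $\bm u$.

\emph{Completeness.} By Lemmas~\ref{lem:criterion} and~\ref{lem:center}, it suffices to treat a normalized $w$ that has optimal cost $1$ and satisfies \eqref{eq:center}. Any two changes to $\bm u$, in positions $i\neq k$, together cost at least $1$. Indeed, a change by $-s$ costs $1$ on its own, and two changes by $+s$ produce the codeword $\bm u+s\bm e^i+s\bm e^k$. Summing over the three pairs, any three changes cost at least $3/2$. Hence all optimal codewords lie within distance two of $\bm u$, and \eqref{eq:three} is tight for all of them.

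\emph{Irredundancy.} For each constraint, we give a point that violates only that constraint.
\begin{enumerate}
\item For the $i$-th equation, change the entry $z_{i,0}$ of $\bm z$ slightly. All inequalities are strict at $\bm z$ and remain satisfied.
\item For $x_{j,b}\geq0$, replace block $j$ of $\bm z$ by the block with $-1/3$ at $b$ and $2/3$ elsewhere. This block contributes at least $0$ to every $L_{\bm u}$, and each of the other $d-1\geq2$ blocks contributes $1$.
\item For $L_{\bm u}\geq2$, take $x_{i,u_i}=1-1/d$, $x_{i,u_i+s}=1/d$, and $x_{i,u_i-s}=0$ for all $i$. Then $L_{\bm u}(\bm x)=1$. Let $\bm v\neq\bm u$ be a non-codeword. If $s(\bm v)=s$, then $v_i\neq u_i$ in at least two positions, and each of them contributes $1+1/d$ or $2-2/d$ to $L_{\bm v}(\bm x)$. So $L_{\bm v}(\bm x)\geq2$. If $s(\bm v)=-s$, then a position contributes $2/d$ if $v_i=u_i$, and at least $1-1/d\geq2/d$ otherwise. So
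\[
L_{\bm v}(\bm x)\geq1-\frac1d+(d-1)\frac2d=3-\frac3d\geq2.
\]
\end{enumerate}
There are $d$, $3d$, and $2\cdot3^{d-1}$ constraints of these three kinds.
\end{IEEEproof}

\begin{remark}
The facts that the earlier proofs establish by linear algebra are now consequences. All inequalities are strict at $\bm z$, so $\dim(\P)=\dim(\A)=2d$. Since none is redundant, each defines a facet (see, e.g., \cite{nem88}).
\end{remark}

\begin{remark}
In \cite[App.~J]{ros17}, the role of $\bm u$ is played by an arbitrary word that the facet cuts off. Relative to such a word, a coefficient can be negative and codewords at distance three can be tight, which leads to further cases. The choice of $\bm u$ in Lemma~\ref{lem:center} excludes both.
\end{remark}

\section{Facet-Defining Building Block Classes}\label{sec:facets}

The form \eqref{eq:L} also shortens the proof of the facet result of \cite{ros17} for general $p$.

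\begin{definition}[{\cite[Defs.~11 and~12]{ros17}}]\label{def:classes}
Consider a symmetric class, and let $N'$ be the second-largest element of $T$.
\begin{enumerate}
\item The class is \emph{valid} if no integer $[r]_\Z$ with $m_r=1$ is a sum of elements of $T$, with repetitions allowed.\footnote{In \cite{ros17}, the summands are written as $N-t(\sigma+i)$, which by symmetry run through $T$. The side conditions there hold automatically: zero summands can be dropped, every summand is at most $[r]_\Z\leq[\sigma]_\Z$, and the congruence for $r$ follows by reduction modulo $p$.}
\item The class is \emph{almost doubly-symmetric} if there is a set $\tilde T\subseteq T\setminus\{0,N\}$ with $|\tilde T|\geq(p-3)/2$ such that $n\leq N'/2$ and $N'-n\in T\setminus\{0,N\}$ for all $n\in\tilde T$.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Prop.~3]{ros17}}]\label{thm:facets}
Let $p\geq3$ and $d\geq3$. If the class given by $\bm m$ is valid and almost doubly-symmetric, then every inequality in $\Phi(\Theta^{\bm m})$ defines a facet of $\P$.
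\end{theorem}
\begin{IEEEproof}
The argument is in Appendix~\ref{app:facets}.
\end{IEEEproof}

\section{The Case $p=5$}\label{sec:five}

For $p=5$, consider the classes given by $\bm0$ and $\bm m'=(0,1,0,0,0)$. Their sets $T$ are $\{0,1,2,3,4\}$ and $\{0,2,3,4,6\}$. Both classes are valid and almost doubly-symmetric, with $\tilde T=\{1\}$ and $\tilde T=\{2\}$, respectively. Write their inequalities \eqref{eq:L} as $L_{\bm u}\geq4$ and $L'_{\bm u}\geq6$. The coefficients of $x_{i,u_i+sy}$ for $y=0,\dotsc,4$ are
\begin{equation}\label{eq:five}
(0,1,2,3,4)\text{ in }L_{\bm u}\quad\text{and}\quad(0,4,3,2,6)\text{ in }L'_{\bm u}.
\end{equation}
The following statement is \cite[Conj.~2]{ros17}, which was checked there numerically for $d=3,4,5$.

\begin{theorem}\label{thm:five}
For $p=5$ and $d\geq3$, the $8\cdot5^{d-1}+6d$ constraints in $\Delta_5^d\cup\Phi(\Theta^{\bm0})\cup\Phi(\Theta^{\bm m'})$ describe $\P$ completely, and none of them can be omitted.
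\end{theorem}
\begin{IEEEproof}
The argument is in Appendix~\ref{app:five}.
\end{IEEEproof}

\section{Conclusion and Future Work}\label{sec:conclusion}

We derived the description of the ternary SPC polytope from one exchange at the largest coefficient of a cost function. The same exchange, followed by a short case analysis, settles the quinary case. Lemma~\ref{lem:center} uses only addition, so it holds over every finite abelian group. It may therefore help with the description conjectured for $p=7$ in \cite[Conj.~3]{ros17}. We have not proved that conjecture, nor the conjecture that a valid class defines facets exactly when it is symmetric \cite[Conj.~1]{ros17}.

\appendices

\section{Proof of Theorem~\ref{thm:facets}}\label{app:facets}

Fix $\bm u\notin\C$, and label the symbol $u_i+sy$ in position $i$ by $t(-\sigma y)\in T$. Words become tuples $(n_1,\dotsc,n_d)\in T^d$, on which $L_{\bm u}$ takes the value $\sum_in_i$. The codewords are the tuples with $\sum_in_i\equiv N\pmod p$. If such a sum were less than $N$, then $m_\sigma=1$ and the sum would equal $[\sigma]_\Z$, which Definition~\ref{def:classes} excludes. So \eqref{eq:L} is valid. The face it defines contains $(N,0,\dotsc,0)$ but not $\bm z$.

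Suppose that an equation $\sum_ig_i(n_i)=\gamma$ holds for all tuples with sum $N$. We show that it is a linear combination of $L_{\bm u}=N$ and the equations of $\A$. The face then spans a hyperplane of $\A$ and is a facet.

Put $\mu=N-N'$, a positive element of $T$. After subtracting a suitable combination, we may assume that $g_i(0)=0$ for all $i$ and that $g_1(\mu)=0$. Tuples with at most two nonzero entries give
\begin{equation}\label{eq:reflect}
g_i(n)+g_k(N-n)=\gamma\qquad(n\in T,\ i\neq k).
\end{equation}
Since $d\geq3$, all $g_i$ are therefore the same function $g$.

If $n$ and $N'-n$ lie in $T$, then so does $n+\mu=N-(N'-n)$. Comparing the tuples $(n,\mu,N'-n)$ and $(n+\mu,0,N'-n)$, padded with zeros, gives $g(n+\mu)=g(n)$. This applies to all $n\in B\cup(N'-B)$, where $B=\{0\}\cup\tilde T$. The two sets can share only $N'/2$, so their union misses at most two elements of $T$. From any element of $T$, repeatedly adding $\mu$ reaches a missed element without changing $g$. Hence $g$ takes at most two values.

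By \eqref{eq:reflect}, the set of values is symmetric about $\gamma/2$. It also contains $\gamma/2$, because the involution $n\mapsto N-n$ has a fixed point in the set $T$ of odd size. A set of at most two numbers with these properties is a single point. Thus $g=g(0)=0$ and $\gamma=0$.\hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:five}}\label{app:five}

The inequalities are valid by Theorem~\ref{thm:facets}. For completeness, Lemmas~\ref{lem:criterion} and~\ref{lem:center} leave only a normalized $w$ that has optimal cost $1$ and satisfies \eqref{eq:center}. Put $\omega_i(y)=w_i(u_i+sy)$, so that $\omega_i(0)=0$ and $\omega_i(4)=1$.

The \emph{type} of a word $\bm u+s\bm y$ is the multiset of nonzero entries of $\bm y$, written as a string. Words of the types
\begin{equation}\label{eq:types}
4,\quad13,\quad22,\quad112,\quad1111,\quad333
\end{equation}
are codewords, so they cost at least $1$. By \eqref{eq:five}, the inequality $L_{\bm u}\geq4$ is tight for the first five types, and $L'_{\bm u}\geq6$ is tight for the types $4$, $13$, $22$, and $333$.

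\emph{Step 1: We can choose $\bm u$ so that}
\begin{equation}\label{eq:positive}
\omega_r(2)+\omega_k(3)>0\qquad\text{for all }r\neq k.
\end{equation}
Suppose that $\omega_r(2)=\omega_k(3)=0$ with $r\neq k$. Type $13$ gives $\omega_r(1)=1$, and type $22$ gives $\omega_i(2)=1$ for $i\neq r$. Replace $\bm u$ by $\bm u+2s\bm e^r$, which has syndrome $3s$. The new functions are $\omega'_r(y)=\omega_r(2+3y)$ and $\omega'_i(y)=\omega_i(3y)$ for $i\neq r$. In every position, they take the value $0$ at $y=0$ and the value $1$ at $y=3$ and $y=4$. So both \eqref{eq:center} and \eqref{eq:positive} hold for the new word.

\emph{Step 2: Every optimal codeword has a type in \eqref{eq:types}.}
A type that contains none of \eqref{eq:types} has no $4$, at most one $2$, and not both a $1$ and a $3$. The nonempty such types are
\[
1,\quad11,\quad111,\quad2,\quad12,\quad3,\quad33,\quad23,\quad233.
\]
None has sum $4$ in $\F_5$, and only $23$ has sum $0$. The type of an optimal codeword has sum $4$, so it contains one of \eqref{eq:types}. That part costs at least $1$, so the remaining entries have cost $0$ and sum $0$. Having cost $0$, they contain none of \eqref{eq:types}, and by \eqref{eq:positive} they do not form $23$. Hence no entries remain.

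\emph{Step 3: If type $333$ occurs among the optimal codewords, then types $1111$ and $112$ do not.}
Suppose otherwise, and consider the two optimal codewords, whose total cost is $2$. A $3$ from the first and a $1$ from the second, in different positions, together cost at least $1$. For type $1111$, we can greedily pair each of the three $3$'s with its own $1$ in a different position. The total cost is then at least $3$, a contradiction.

For type $112$, we pair each of the two $1$'s with its own $3$ in a different position. The unpaired $2$, in position $r$, and the unpaired $3$, in position $k$, then have cost $0$. By \eqref{eq:positive}, $k=r$. Neither $1$ is in position $r$, so type $13$ shows that each of them costs $1$. The codeword of type $112$ thus costs $2$, again a contradiction.

By Steps 2 and 3, one of $L_{\bm u}\geq4$ and $L'_{\bm u}\geq6$ is tight for all optimal codewords. This proves completeness, and hence $\dim(\P)=\dim(\A)$.

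\emph{Irredundancy.} The equations are handled as in Theorem~\ref{thm:three}. For $x_{j,b}\geq0$, replace block $j$ of $\bm z$ by the block with $-\varepsilon$ at $b$ and $(1+\varepsilon)/4$ elsewhere. For small $\varepsilon>0$, this block contributes a positive amount to every inequality \eqref{eq:L}, and the other blocks contribute $(d-1)N/2\geq N$. So only $x_{j,b}\geq0$ is violated.

The remaining inequalities define facets by Theorem~\ref{thm:facets}. Every description of $\P$ within $\A$ contains an inequality for each facet, and that inequality is unique up to positive scaling and adding equations of $\A$ \cite{nem88}. All our inequalities, including $x_{j,b}\geq0$, have smallest coefficient $0$ in each block. Two of them can therefore define the same facet only if they are proportional. This does not happen, because the zero coefficients identify $(j,b)$ or $\bm u$, and the two vectors in \eqref{eq:five} are not proportional. Finally, there are $6d$ simplex constraints and two inequalities for each of the $4\cdot5^{d-1}$ non-codewords.\hfill\IEEEQED

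\begin{thebibliography}{11}

\bibitem{fel05}
J.~Feldman, M.~J. Wainwright, and D.~R. Karger, ``Using linear programming to decode binary linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~3, pp.~954--972, 2005.

\bibitem{fla09}
M.~F. Flanagan, V.~Skachek, E.~Byrne, and M.~Greferath, ``Linear-programming decoding of nonbinary linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~9, pp.~4134--4154, 2009.

\bibitem{jer75}
R.~G. Jeroslow, ``On defining sets of vertices of the hypercube by linear inequalities,'' \emph{Discrete Math.}, vol.~11, pp.~119--124, 1975.

\bibitem{ska10}
V.~Skachek, ``Characterization of graph-cover pseudocodewords of codes over $\F_3$,'' 2010, arXiv:1007.3808.

\bibitem{ros17}
E.~Rosnes and M.~Helmling, ``Adaptive linear programming decoding of nonbinary linear codes over prime fields,'' 2017, arXiv:1708.06959.

\bibitem{din20}
R.~Dinu and M.~Vodi\v{c}ka, ``Gorenstein property for phylogenetic trivalent trees,'' 2020, arXiv:2003.04751.

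\bibitem{lov79}
L.~Lov\'asz, ``Graph theory and integer programming,'' \emph{Ann. Discrete Math.}, vol.~4, pp.~141--158, 1979.

\bibitem{sch86}
A.~Schrijver, ``Polyhedral proof methods in combinatorial optimization,'' \emph{Discrete Appl. Math.}, vol.~14, pp.~111--133, 1986.

\bibitem{fel03}
J.~Feldman, ``Decoding error-correcting codes via linear programming,'' Ph.D. dissertation, Massachusetts Institute of Technology, 2003.

\bibitem{gom69}
R.~E. Gomory, ``Some polyhedra related to combinatorial problems,'' \emph{Linear Algebra Appl.}, vol.~2, pp.~451--558, 1969.

\bibitem{nem88}
G.~L. Nemhauser and L.~A. Wolsey, \emph{Integer and Combinatorial Optimization}. New York, NY, USA: Wiley, 1988.

\end{thebibliography}
\end{document}
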